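\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\k}{\Bbbk}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Twisted doubles and boundary manifolds]{Twisted doubles and the cohomology of boundary manifolds of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

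\begin{abstract}
We compute the cohomology ring of the boundary manifold of an arbitrary complex projective hypersurface, with coefficients in any field. It is a double formed from the cohomology ring of the complement, twisted by the middle-dimensional intersection forms of the irreducible components. We deduce that the doubling formula of Cohen and Suciu holds in characteristic zero if and only if these forms, divided by the degrees of the components, all coincide. Both results hold over the integers when the complement has torsion-free cohomology. The sufficient conditions found by Cohen and Suciu turn out to be necessary when one component is a hyperplane, but we give examples in every dimension above two where they are not. We also determine when the formula holds in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Boundary manifolds}
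A hypersurface $V\subset\CP^\ell$ divides projective space into two pieces: a closed regular neighborhood $N$ of $V$, and an exterior, which has the homotopy type of the complement $X=\CP^\ell\setminus V$. The pieces meet along the \emph{boundary manifold} $M=\partial N$, a closed orientable manifold of dimension $2\ell-1$; see Durfee \cite{Du}. We assume throughout that $\ell\ge2$, so that $M$ is connected.

Cohen and Suciu \cite{CS06} compared the cohomology rings of $M$ and $X$. To a graded algebra $A$ they attached its \emph{double} $\sD(A)=A\ltimes\bar A$, in which the shifted dual $\bar A$ is a square-zero ideal. Their main theorem is the doubling formula
\begin{equation}
\label{eq:doubling}
H^*(M;R)\cong\sD(H^*(X;R))
\end{equation}
for $R=\C$, under the hypothesis that
\begin{equation}
\label{eq:CS}
V\text{ is irreducible,}\quad\text{or}\quad W_{\ell+1}H^\ell(X;\C)=0,
\end{equation}
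where $W$ is the weight filtration. The second condition also gives \eqref{eq:doubling} over $\Z$ if $H^*(X;\Z)$ is torsion-free. For a reducible plane curve, they found that the formula holds exactly when all components are rational.

Subsequent work has concentrated on line arrangements. Their boundary manifolds were studied further in \cite{CS08}, and Sugawara established the doubling formula for combinatorial line arrangements \cite{Su1} and with coefficients mod $2$ \cite{Su2}. For $\ell=2$, the ring can also be approached through a plumbing graph of $M$, as in Aaslepp et al.\ \cite{ADHSZ} and Doig--Horn \cite{DH}. For $\ell\ge3$, we know of no general description of the ring once \eqref{eq:CS} fails. In this paper, we compute the ring for every hypersurface, and we determine exactly when \eqref{eq:doubling} holds.

\subsection{The cohomology ring}
Let $V_1,\dots,V_r$ be the irreducible components of $V$, of degrees $d_1,\dots,d_r$, and let $h$ denote the hyperplane class and its restrictions. Call a coefficient ring $R$ \emph{admissible} if it is a field, or if $R=\Z$ and $H^*(X;\Z)$ is torsion-free. (The double is defined only for algebras that are free over $R$.) Set
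\begin{equation}
\label{eq:A}
A=H^*(X;R)\big/\im\big(H^\ell(\CP^\ell;R)\to H^\ell(X;R)\big).
\end{equation}
This is just $H^*(X;R)$, unless $\ell$ is even and $R$ is a field whose characteristic divides every $d_i$. A class $a\in A^1$ is determined by its values $a_i$ on the meridians of the components, and each component gives a bilinear form $q_i$ on $H^{\ell-1}(V;R)$. We combine these into a trilinear form:
\begin{equation}
\label{eq:theta}
q_i(u,v)=\langle uv,[V_i]\rangle,\qquad \theta(a,u,v)=\sum_{i=1}^r a_i\,q_i(u,v).
\end{equation}
In \S\ref{subsec:twisted}, we use $\theta$ to deform the product of $\sD(A)$, and obtain the \emph{twisted double} $\sD_\theta(A)$.

\begin{theo}
\label{theo:ring}
For every hypersurface $V\subset\CP^\ell$ and every admissible ring $R$, there is an isomorphism of graded algebras $H^*(M;R)\cong\sD_\theta(A)$.
\end{theo}

We say that $V$ is \emph{balanced} if
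\begin{equation}
\label{eq:balanced}
q_1/d_1=q_2/d_2=\dots=q_r/d_r\quad\text{on }H^{\ell-1}(V;\Q).
\end{equation}
Equivalently, the product of any two classes in $H^{\ell-1}(V;\Q)$ is a multiple of $h^{\ell-1}$.

\begin{theo}
\label{theo:criterion}
Let $R$ be an admissible ring of characteristic zero. The graded algebras $H^*(M;R)$ and $\sD(H^*(X;R))$ are isomorphic if and only if $V$ is balanced.
\end{theo}

The isomorphism here is not required to respect the subalgebra $H^*(X;R)$, and this is what makes necessity delicate. It is not enough to exhibit a nonzero product in one complement to that subalgebra: Example \ref{ex:char3} has such a product mod $3$, and yet satisfies \eqref{eq:doubling}. We first count derivations to show that an abstract isomorphism forces $\theta$ to be a coboundary. We then use weights to show that, in characteristic zero, $\theta$ is a coboundary only if it vanishes.

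\subsection{Balanced hypersurfaces}
Either condition in \eqref{eq:CS} makes $V$ balanced. In Section \ref{sec:balanced}, we examine the converse.

\begin{theo}
\label{theo:compare}
Take coefficients in a field of characteristic zero.
\begin{enumerate}
\item The doubling formula is equivalent to \eqref{eq:CS} if $\ell=2$, or if some component of $V$ is a hyperplane, or if the components are smooth and pairwise transverse.
\item For all $\ell\ge3$ and $r\ge2$, there are hypersurfaces in $\CP^\ell$ with $r$ components which satisfy the doubling formula, and for which $W_{\ell+1}H^\ell(X)$ has arbitrarily large dimension.
\end{enumerate}
\end{theo}

In particular, \eqref{eq:CS} is the exact condition for complements of affine hypersurfaces. We also show that the formula fails for every reducible hypersurface with a component of positive geometric genus.

\subsection{Positive characteristic and torsion}
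Theorem \ref{thm:field} gives a necessary and sufficient condition for \eqref{eq:doubling} over an arbitrary field. The examples in Section \ref{sec:char p} show that, in positive characteristic, being balanced is neither necessary nor sufficient. When $H^*(X;\Z)$ has torsion, we still determine the ring $H^*(M;\Z)$, provided $\ell$ is odd, or $V$ is irreducible, or $\gcd(d_1,\dots,d_r)=1$. In the remaining case, we determine the integral products $H^1(X)\cdot H^{\ell-1}(V)$ only modulo a finite cyclic group.

\section{The boundary manifold}
\label{sec:boundary}

In this section, we locate the cohomology of $X$ and of $V$ inside that of $M$, and compute the triple products that produce the twist. Coefficients lie in an admissible ring $R$. We write $H=H^*(M)$, and let $\int\colon H\to R$ be evaluation on the fundamental class.

\subsection{Cohomology groups}
Let $\iota\colon M\to X$ and $\kappa\colon M\to N\simeq V$ be the inclusions, and put $E=\CP^\ell\setminus N^\circ\simeq X$. Excision and duality give
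\[
H^k(E,M)\cong H^k(\CP^\ell,V)\cong H^k_c(X)\cong H_{2\ell-k}(X).
\]
Since $X$ is affine, it has the homotopy type of a finite complex of dimension at most $\ell$. Hence $H^k(X)=0$ for $k>\ell$, and $H_c^k(X)=0$ for $k<\ell$. As in \cite[\S2]{CS06}, we compare the exact sequences of the pairs $(\CP^\ell,V)$ and $(E,M)$:
\begin{equation}
\label{eq:diagram}
\begin{CD}
H^k_c(X) @>>> H^k(\CP^\ell) @>>> H^k(V) @>{\delta}>> H^{k+1}_c(X)\\
@| @VVV @VV{\kappa^*}V @|\\
H^k_c(X) @>>> H^k(X) @>{\iota^*}>> H^k(M) @>>> H^{k+1}_c(X).
\end{CD}
\end{equation}

The line bundle $\mathcal O(d_i)$ is trivial on $X$, so $d_ih=0$ in $H^2(X)$ for each $i$. Thus $h=0$ on $X$, unless $R$ is a field whose characteristic divides every $d_i$. The maps $\alpha\colon H^\ell_c(X)\to H^\ell(\CP^\ell)$ and $\beta\colon H^\ell(\CP^\ell)\to H^\ell(X)$ are adjoint under Poincar\'e duality. Consequently, either both vanish, or else $R$ is a field, $\ell$ is even, $\alpha$ is surjective, and $\beta$ is injective. In both cases,
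\begin{equation}
\label{eq:alpha beta}
\ker(\beta\alpha)=\ker\alpha\quad\text{and}\quad\im(\beta\alpha)=\im\beta.
\end{equation}
Let $A=H^*(X)/\im\beta$, as in \eqref{eq:A}, and let $\bar A^k=\Hom(A^{2\ell-1-k},R)$.

\begin{lemma}
\label{lem:groups}
The module $H$ is free, and the following hold.
\begin{enumerate}
\item The map $\iota^*$ identifies $A$ with a subalgebra of $H$, and $z\mapsto(x\mapsto\int xz)$ induces an isomorphism $H/A\cong\bar A$.
\item The group $H^{\ell-1}(\CP^\ell)$ is a direct summand of $H^{\ell-1}(V)$. If $B$ is a complement to it, then $\kappa^*$ maps $B$ isomorphically onto a complement of $A^{\ell-1}$ in $H^{\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H^k_c(X)\to H^k(X)$ vanishes for $k\ne\ell$, and equals $\beta\alpha$ for $k=\ell$. Hence $\ker\iota^*=\im\beta$, and $H/A$ is a shift of the kernel of $H^*_c(X)\to H^*(X)$. This kernel is free, of the same total rank as $A$. So $H$ is free, and $A$ is a direct summand of half its rank. Since $A^{2\ell-1}=0$, the subalgebra $A$ is isotropic for the Poincar\'e pairing. It is therefore its own annihilator, which proves (1).

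The top row of \eqref{eq:diagram} gives an exact sequence
\[
0\to H^{\ell-1}(\CP^\ell)\to H^{\ell-1}(V)\to\ker\alpha\to0,
\]
and the bottom row identifies $H^{\ell-1}/A^{\ell-1}$ with $\ker(\beta\alpha)$. These two kernels are equal and free, which proves (2).
\end{proof}

Fix such a complement $B$, and regard it as a submodule of $H^{\ell-1}$. The lemma identifies $B$ with $\bar A^{\ell-1}=\Hom(A^\ell,R)$, by $u(y)=\int yu$. Up to sign, this is the duality pairing of $y$ with $\delta u\in H^\ell_c(X)$.

\subsection{Intersection forms}
The connecting homomorphism
\[
A^1=H^1(X)\to H^2(\CP^\ell,X)\cong H_{2\ell-2}(V)=\bigoplus_iR\,[V_i],\qquad a\mapsto\sum_i a_i[V_i],
\]
identifies $A^1$ with the set of vectors $(a_1,\dots,a_r)$ such that $\sum a_id_i=0$. We choose signs so that $a_i$ is the value of $a$ on a meridian of $V_i$.

\begin{lemma}
\label{lem:triple}
For a suitable orientation of $M$, we have $\int a\cdot\kappa^*u\cdot\kappa^*v=\theta(a,u,v)$ for all $a\in A^1$ and $u,v\in H^{\ell-1}(V)$. If $R$ has characteristic zero, then $\theta$ vanishes on $A^1\times B\times B$ if and only if $V$ is balanced.
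\end{lemma}

\begin{proof}
By naturality and excision, the connecting map $\partial\colon H^1(M)\to H^2(N,M)$ sends $a$ to the Lefschetz dual of $\sum a_i[V_i]$, up to sign. Hence
\[
\int a\cdot\kappa^*(uv)=\pm\langle\partial a\cdot uv,[N,M]\rangle=\pm\sum_i a_i\langle uv,[V_i]\rangle.
\]
The sign does not depend on $a$, $u$, or $v$, and we orient $M$ to make it positive.

In characteristic zero, $h$ vanishes on $X$, and hence on $M$. So $\theta(a,u,v)=0$ whenever $u$ or $v$ comes from $\CP^\ell$. Thus $\theta$ vanishes on $B$ if and only if $\sum a_iq_i=0$ on $H^{\ell-1}(V)$ for every $a$ with $\sum a_id_i=0$. This is \eqref{eq:balanced}.
\end{proof}

\section{The cohomology ring of the boundary manifold}
\label{sec:ring}

In this section, we prove Theorems \ref{theo:ring} and \ref{theo:criterion}. We begin with the algebra that describes the answer.

\subsection{Twisted doubles}
\label{subsec:twisted}
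The double $\sD(A)$ of \cite{CS06} is the graded-commutative algebra $A\oplus\bar A$ in which $A$ is a subalgebra, $\bar A\cdot\bar A=0$, and $(x\cdot c)(y)=c(yx)$ for $x,y\in A$ and $c\in\bar A$.

View $\theta$ as a trilinear form on $A^1\times B\times B$, where $B=\bar A^{\ell-1}$. Fixing two arguments gives elements
\[
\theta(-,u,v)\in\Hom(A^1,R)=\bar A^{2\ell-2},\qquad\theta(a,u,-)\in\Hom(B,R)=A^\ell.
\]
The \emph{twisted double} $\sD_\theta(A)$ is the module $A\oplus\bar A$ with the following product $*$. For $a\in A^1$ and $u,v\in B$,
\begin{equation}
\label{eq:twisted}
u*v=\theta(-,u,v),\qquad a*u=(-1)^{\ell-1}u*a=a\cdot u+\theta(a,u,-).
\end{equation}
On all other pairs of homogeneous summands of $A$ and $\bar A$, the product is that of $\sD(A)$. In particular, $\sD_0(A)=\sD(A)$. The following proof extends that of \cite[Theorem 3.3]{CS06}, which treats the case of a square-zero complement.

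\begin{proof}[Proof of Theorem \ref{theo:ring}]
Let $B^\perp\subset H^\ell$ be the annihilator of $B$, and put
\[
C=B\oplus B^\perp\oplus\bigoplus_{k>\ell}H^k.
\]
By Lemma \ref{lem:groups}, $H^k=A^k$ for $k\le\ell-2$, and $B$ pairs perfectly with $A^\ell$. It follows that $H=A\oplus C$, and that $\int cc'=0$ for all $c,c'\in C$. Identify $C$ with $\bar A$ by $c(x)=\int xc$. The $C$-component of an element $z\in H$ is then read off from the numbers $\int xz$ with $x\in A$, and its $A$-component from the numbers $\int zc$ with $c\in C$. So it suffices to compute triple products of homogeneous elements $x,y\in A$ and $c,c',c''\in C$.

First, $\int yxc=c(yx)$, so the $C$-component of $xc$ is $x\cdot c$.

Next, consider $\int xcc'$. It vanishes if $x$ has degree $0$. Since $C$ lies in degrees at least $\ell-1$, the only other case with the right total degree is $x\in A^1$ and $c,c'\in B$. There it equals $\theta(x,c,c')$, by Lemma \ref{lem:triple}. This gives the $A$-component of $xc$ and the $C$-component of $cc'$, in agreement with \eqref{eq:twisted}.

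Finally, $\int cc'c''=0$. For $\ell\ge3$, this holds because $3(\ell-1)>2\ell-1$. For $\ell=2$, all three classes must lie in $B$, so their product comes from $H^3(V)=0$. Hence $cc'$ has no $A$-component.
\end{proof}

\subsection{Removing the twist}
We now decide when the twist can be removed by an isomorphism. The guiding principle is that an object isomorphic to its associated graded object is already split. It goes back to Miyata \cite{Mi} for modules, and a general form for reductive group actions is due to Bate, Martin, R\"ohrle, and Tange \cite{BMRT}. We give a direct argument, and appeal to \cite{BMRT} only for curves in characteristic $2$.

\begin{theorem}
\label{thm:field}
Let $\k$ be any field. Then $H^*(M;\k)\cong\sD(H^*(X;\k))$ as graded algebras if and only if both of the following hold.
\begin{enumerate}
\item Either $\ell$ is odd, or $h^{\ell/2}=0$ in $H^\ell(X;\k)$.
\item There is a linear map $\phi\colon B\to A^{\ell-1}$ such that, for all $a\in A^1$ and $u,v\in B$,
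\begin{equation}
\label{eq:coboundary}
\theta(a,u,v)+v(a\,\phi u)+(-1)^{\ell-1}u(a\,\phi v)=0,
\end{equation}
and, in the case $\ell=2$, such that for all $u,v,w\in B$,
\begin{equation}
\label{eq:quadratic}
w(\phi u\,\phi v)+u(\phi v\,\phi w)+v(\phi w\,\phi u)=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, then $\dim H=2\dim H^*(X)-2$, and the two algebras are not isomorphic. So assume (1), that is, $A=H^*(X)$.

We first check that (2) says precisely that the graph $B'=\{u+\phi u\mid u\in B\}$ has square zero in $H$. The product $z=(u+\phi u)(v+\phi v)$ vanishes if and only if it pairs trivially with $H^1$. For $a\in A^1$, the number $\int az$ is the left side of \eqref{eq:coboundary}. If $\ell\ge3$, then $H^1=A^1$, and the check is complete. If $\ell=2$, we must also pair with $w\in B$. Since $uvw=0$,
\[
\int zw=\int\phi u\cdot v\cdot w+\int u\cdot\phi v\cdot w+\int\phi u\cdot\phi v\cdot w.
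\]
Rewriting the first two terms by means of \eqref{eq:coboundary} turns this into the negative of the left side of \eqref{eq:quadratic}.

If $B'$ has square zero, then the proof of Theorem \ref{theo:ring}, with $B'$ in place of $B$, gives $H\cong\sD(A)$.

Conversely, suppose that $H\cong\sD(A)$. On the space $H=A\oplus C$, write the cup product as $m=m_0+m_{-1}$, where $m_0$ is the product of $\sD(A)$. Assign \emph{level} $0$ to $A$ and level $1$ to $C$. By \eqref{eq:twisted}, $m_0$ preserves total level, and $m_{-1}$ lowers it by one. A degree-preserving endomorphism of $H$ is a sum $D=D_{-1}+D_0+D_1$, where $D_s$ shifts level by $s$.

Let $\Der(m)$ and $\Der(m_0)$ be the spaces of degree-preserving derivations of the two products. The second is the direct sum of its homogeneous pieces $\Der(m_0)_s$. Filter the first by the subspaces $F_s=\{D\mid D_t=0\text{ for }t>s\}$. For $D\in F_s$, the highest level in the Leibniz rule says that $D_s$ is a derivation of $m_0$. This gives injections
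\[
F_s/F_{s-1}\longrightarrow\Der(m_0)_s .
\]
The algebras are isomorphic, so $\dim\Der(m)=\dim\Der(m_0)$, and all these injections are bijective. The projection onto $C$ belongs to $\Der(m_0)_0$. Hence there are a derivation $D$ of $H$ and a degree-preserving map $\phi\colon C\to A$ with
\[
D(x)=0\quad(x\in A),\qquad D(c)=c+\phi c\quad(c\in C).
\]
As $A^{2\ell-1}=0$, the map $D$ is the identity on $H^{2\ell-1}$. Applying it to $auv$ gives
\[
auv=a(u+\phi u)v+au(v+\phi v),
\]
which is \eqref{eq:coboundary}. This finishes the proof for $\ell\ge3$. Moreover, $D^2=D$, and $z=(u+\phi u)(v+\phi v)$ satisfies $Dz=2z$. Thus $2z=0$, which finishes the proof for $\ell=2$ in characteristic other than $2$.

In the remaining case, we use the following consequence of \cite[Theorems 3.1 and 3.3]{BMRT}. Let a reductive group $G$ act on an affine variety, let $m$ be a point, and let $\lambda$ be a cocharacter, all defined over a perfect field $K$. If $m_0=\lim_{t\to0}\lambda(t)m$ exists and is conjugate to $m$ over $\overline K$, then it is conjugate to $m$ by a $K$-point of
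\[
U_\lambda=\{g\in G\mid\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1\}.
\]
Our data are defined over $K=\F_2$, and by the Nullstellensatz an isomorphism over $\k$ yields one over $\overline\F_2$. Let $G=\prod_k\GL(H^k)$ act on the space of graded bilinear products on $H$, and let $\lambda(t)$ act by $1$ on $A$ and by $t^{-1}$ on $C$. Then $\lambda(t)m=m_0+tm_{-1}$, and $U_\lambda$ consists of the maps $1+\phi$ with $\phi\colon C\to A$. So one such map is an isomorphism from $\sD(A)$ to $H$, and it carries $B$ to a graph of square zero.
\end{proof}

\subsection{Hodge structures}
\label{subsec:hodge}
Until the end of Section \ref{sec:balanced}, coefficients are rational unless otherwise stated. We use the following results of Deligne \cite{De2,De3}; see also \cite{PS}.
\begin{enumerate}
\item[(W1)] Restrictions, connecting maps, and cup products are morphisms of mixed Hodge structures, and such morphisms are strict for $W$.
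\item[(W2)] If $Y$ is projective, then $H^k(Y)=W_k$. If $\tilde Y\to Y$ is surjective, with $\tilde Y$ smooth and projective, then the kernel of $H^k(Y)\to H^k(\tilde Y)$ is $W_{k-1}$.
\item[(W3)] If $Y$ is smooth, with smooth compactification $\bar Y$, then $W_kH^k(Y)$ is the image of $H^k(\bar Y)$. In particular, $W_kH^k(Y)=0$ for $k\ge1$ when $Y$ is a projective hypersurface complement.
\item[(W4)] If $Y$ is smooth of dimension $n$, then the annihilator of $W_sH^n(Y)$ in $H^n_c(Y)$ is $W_{2n-1-s}$.
\end{enumerate}

Over $\Q$, there is a natural choice of $B$, namely
\[
B=\{u\in H^{\ell-1}(V)\mid hu=0\}.
\]
Indeed, for any $u\in H^{\ell-1}(V)$ we have $\delta(hu)=h\,\delta u=0$, so $hu$ comes from $\CP^\ell$. It thus vanishes if $\ell$ is even, and is a multiple of the nonzero class $h^{(\ell+1)/2}$ if $\ell$ is odd. In either case, $B$ is a complement to $H^{\ell-1}(\CP^\ell)$, and $\delta\colon B\to H^\ell_c(X)$ is an isomorphism of mixed Hodge structures. Put
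\[
\PP(V)=B/W_{\ell-2}B,\qquad\nu(V)=\dim\PP(V).
\]
By (W4), the annihilator of $W_{\ell-2}B$ in $A^\ell$ is $W_{\ell+1}A^\ell$. Therefore
\begin{equation}
\label{eq:nu}
\nu(V)=\dim W_{\ell+1}H^\ell(X).
\end{equation}

By (W2), $H^{2\ell-2}(V)$ is pure of weight $2\ell-2$. The product of a class in $W_{\ell-2}B$ with a class in $B$ has weight at most $2\ell-3$, and so vanishes. Hence \emph{the forms $q_i$ and $\theta$ descend to $\PP(V)$}. In particular, $V$ is balanced if $\nu(V)=0$, which is essentially the weight argument of \cite{CS06}. An irreducible hypersurface is balanced by definition.

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
In characteristic zero, $A=H^*(X;R)$. If $V$ is balanced, then $\theta=0$ by Lemma \ref{lem:triple}, and Theorem \ref{theo:ring} gives \eqref{eq:doubling}.

Conversely, assume \eqref{eq:doubling}. If $R=\Z$, tensor with $\Q$. By Theorem \ref{thm:field}, the system \eqref{eq:coboundary} has a solution over a field of characteristic zero. The system is linear with rational coefficients, so it has a solution over $\Q$.

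Let $L\subset A^\ell$ be the image of the multiplication map $A^1\otimes A^{\ell-1}\to A^\ell$, and let $L^\perp\subset B$ be its annihilator. For $u,v\in L^\perp$, the last two terms of \eqref{eq:coboundary} vanish, and so $\theta(a,u,v)=0$ for all $a$.

By (W3), the weights of $A^1$ are at least $2$, and those of $A^{\ell-1}$ are at least $\ell$. By strictness, $L\cap W_{\ell+1}A^\ell=0$. Passing to annihilators, we find that $B=L^\perp+W_{\ell-2}B$. Thus $L^\perp$ surjects onto $\PP(V)$. Since $\theta$ descends to $\PP(V)$, it vanishes identically, and $V$ is balanced by Lemma \ref{lem:triple}.
\end{proof}

\begin{example}
\label{ex:not determined}
The ring $H^*(X;\Z)$ alone does not determine $H^*(M;\Z)$. Let $V\subset\CP^2$ be the union of a smooth cubic and a transverse line, and let $V'$ be defined by $y(yz^4-x^5+z^5)=0$. Topologically, $V'$ consists of two spheres meeting in five points. Both curves have first homology $\Z^4$, so both complements have cohomology groups $\Z$, $\Z$, $\Z^4$, with no nonzero products in positive degrees. The curve $V'$ is balanced, since $q_1=q_2=0$. The curve $V$ is not, since the form of the cubic is nonzero, while that of the line is zero. By Theorem \ref{theo:criterion}, the boundary manifolds have non-isomorphic cohomology rings, even over $\C$.
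\end{example}

\section{Balanced hypersurfaces}
\label{sec:balanced}

In this section, we prove Theorem \ref{theo:compare}. By Theorem \ref{theo:criterion} and \eqref{eq:nu}, the question is whether a reducible, balanced hypersurface must have $\nu(V)=0$.

\subsection{Restrictions on the components}
We need two facts about the intersection cohomology of an irreducible projective variety $Y$ of dimension $n$. First, the natural map $H^n(Y)\to IH^n(Y)$ has kernel $W_{n-1}$; this is the dual form of a theorem of Weber \cite{We}. The map is a morphism of mixed Hodge structures \cite{Sa}, commutes with $h$, and is compatible with the intersection pairings. Second, the intersection pairing polarizes the kernel of $h\colon IH^n(Y)\to IH^{n+2}(Y)$, up to sign; see de Cataldo and Migliorini \cite[Theorem 2.2.3]{dCM}.

\begin{lemma}
\label{lem:radical}
The radical of $q_i$ on $\PP(V)$ is the kernel of the restriction map $\rho_i\colon\PP(V)\to\PP(V_i)$. Moreover, $\bigcap_i\ker\rho_i=0$.
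\end{lemma}

\begin{proof}
The form $q_i$ is pulled back from $\PP(V_i)$. By the facts just recalled, $\PP(V_i)$ embeds in the primitive part of $IH^{\ell-1}(V_i)$ as a Hodge substructure. A polarization is nondegenerate on every Hodge substructure, and in particular on the image of $\rho_i$. This proves the first assertion. For the second, apply (W2) to the disjoint union of resolutions of the $V_i$.
\end{proof}

\begin{theorem}
\label{thm:restrictions}
Let $V$ be reducible and balanced.
\begin{enumerate}
\item We have $\nu(V)\le\nu(V_i)$ for every $i$.
\item Every component of $V$ has geometric genus zero.
\item If the components are smooth and pairwise transverse, then $\nu(V_i)=0$ for every $i$. That is, each component is a hyperplane or, for even $\ell$, a quadric.
\end{enumerate}
\end{theorem}

\begin{proof}
The forms $q_i$ are nonzero multiples of one another, so they have the same radical. By Lemma \ref{lem:radical}, every $\rho_i$ is injective, which proves (1).

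For the other two parts, it suffices to consider $V_1$. Let $\tilde V_1\to V_1$ be a resolution that is an isomorphism over the smooth locus, let $\Sigma\subset\tilde V_1$ be the preimage of $\Sing V$, and let $\tilde\Sigma\to\Sigma$ be a surjection from a smooth projective variety of dimension at most $\ell-2$. We claim that $\xi\eta=0$ for any classes $\xi,\eta\in H^{\ell-1}(\tilde V_1;\C)$ that vanish on $\tilde\Sigma$.

Indeed, these classes are pure of weight $\ell-1$, so they vanish on $\Sigma$, by (W1) and (W2). They therefore lift to $H^{\ell-1}_c(V_1\setminus\Sing V;\C)$. Extending the lifts by zero, we obtain $u,v\in H^{\ell-1}(V;\C)$ with $q_1(u,v)=\langle\xi\eta,[\tilde V_1]\rangle$ and $q_2(u,v)=0$. Since $V$ is balanced, the claim follows.

A nonzero holomorphic $(\ell-1)$-form $\xi$ on $\tilde V_1$ would vanish on $\tilde\Sigma$ for dimension reasons, as would $\bar\xi$, while $\xi\bar\xi\ne0$. This proves (2).

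In the situation of (3), take $\tilde V_1=V_1$ and $\tilde\Sigma=\coprod_{j>1}V_1\cap V_j$. The Gysin map $H^{\ell-1}(V_1\cap V_j)\to H^{\ell+1}(V_1)$ is injective, by the Lefschetz hyperplane theorem and duality. It sends the restriction of $\xi$ to $d_jh\xi$, so every primitive class $\xi$ vanishes on $\tilde\Sigma$. The intersection form is nondegenerate on the primitive cohomology $\PP(V_1)$, so the claim forces $\PP(V_1)=0$. Finally, the primitive Betti number of a smooth hypersurface of degree $e$ in $\CP^\ell$ is
\begin{equation}
\label{eq:betti}
b(\ell,e)=\frac{(e-1)^{\ell+1}+(-1)^{\ell+1}(e-1)}{e},
\end{equation}
see \cite[Ch.~5]{Di}. It vanishes only if $e=1$, or if $e=2$ and $\ell$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:compare}(1)]
We saw in \S\ref{subsec:hodge} that \eqref{eq:CS} makes $V$ balanced. Conversely, let $V$ be reducible and balanced. In each of the three cases, some component has $\nu(V_i)=0$. For a hyperplane this is clear. For $\ell=2$, it follows from Theorem \ref{thm:restrictions}(2), since $\nu(V_i)$ is twice the geometric genus of $V_i$. For smooth, transverse components, it is Theorem \ref{thm:restrictions}(3). Hence $\nu(V)=0$, by Theorem \ref{thm:restrictions}(1).
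\end{proof}

\subsection{Members of a pencil}
For curves, every class in $H^1(V_1)$ extends to $V$ independently of its values on the other components. In higher dimensions, the intersections of the components can tie their middle cohomology together. We use this to prove Theorem \ref{theo:compare}(2).

Fix $\ell\ge3$ and $e\ge3$. Let $(x,y,z_0,\dots,z_{\ell-2})$ be homogeneous coordinates on $\CP^\ell$, and let $g=z_0^e+\dots+z_{\ell-2}^e$. For $t\in\C^*$, consider the irreducible hypersurface
\[
S_t=\{xy^{e-1}=t\,g(z)\}.
\]

\begin{theorem}
\label{thm:pencil}
Let $t_1,\dots,t_r\in\C^*$ be distinct. Then $V=S_{t_1}\cup\dots\cup S_{t_r}$ is balanced, and $\nu(V)=b(\ell-2,e)$. This number is positive, and tends to infinity with $e$.
\end{theorem}

\begin{proof}
Any two of the $S_t$ meet in $Z=\{xy=g=0\}$. The automorphism $\sigma_t$ of $\CP^\ell$ that multiplies $x$ by $t$ carries $S_1$ onto $S_t$ and preserves $Z$. Since $\C^*$ is connected, $\sigma_t$ acts trivially on $H^*(Z)$. We may assume that $t_1=1$.

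Setting $y=1$ identifies $S_1\setminus Z$ with $Y=\{z\in\C^{\ell-1}\mid g(z)\ne0\}$, which is a hypersurface complement in $\CP^{\ell-1}$. By (W3) and (W4), the weights of $H^{\ell-1}_c(Y)$ are at most $\ell-2$. Hence
\begin{equation}
\label{eq:kernel}
\ker\big(H^{\ell-1}(S_1)\to H^{\ell-1}(Z)\big)\subset W_{\ell-2}.
\end{equation}
For $u\in H^{\ell-1}(V)$, let $u_i\in H^{\ell-1}(S_1)$ be the pullback of $u|_{S_{t_i}}$ by $\sigma_{t_i}$. The classes $u_i$ all have the same restriction to $Z$, so they agree modulo $W_{\ell-2}$, by \eqref{eq:kernel}. Therefore $q_i(u,v)=\langle u_iv_i,[S_1]\rangle$ does not depend on $i$. All components have degree $e$, so $V$ is balanced.

Conversely, given a class in $H^{\ell-1}(S_1)$, its translates on the $S_{t_i}$ agree on $Z$. By the Mayer--Vietoris sequence and induction on $r$, the class extends to $V$. Thus $\nu(V)\ge\nu(S_1)$, and equality holds by Theorem \ref{thm:restrictions}(1).

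It remains to compute $\nu(S_1)$. Let $X_1=\CP^\ell\setminus S_1$ and $U=\CP^{\ell-2}\setminus\{g=0\}$. The smooth divisor $X_1\cap\{y=0\}$ is a line bundle over $U$. Its complement in $X_1$ is $\{(x,z)\in\C^\ell\mid x\ne g(z)\}\cong\C^*\times\C^{\ell-1}$, which has no cohomology in degrees $\ell-1$ and $\ell$. The Gysin sequence therefore gives
\[
H^\ell(X_1)\cong H^{\ell-2}(U)(-1).
\]
Since $\{g=0\}$ is smooth, $H^{\ell-2}(U)$ is its primitive middle cohomology, twisted by $\Q(-1)$. This is pure of weight $\ell-1$, and has dimension $b(\ell-2,e)$. So $H^\ell(X_1)$ is pure of weight $\ell+1$, and \eqref{eq:nu} gives $\nu(S_1)=b(\ell-2,e)$. The last assertion follows from \eqref{eq:betti}.
\end{proof}

\section{Positive characteristic and torsion}
\label{sec:char p}

We conclude with examples showing that Theorem \ref{thm:field} does not reduce to Theorem \ref{theo:criterion} in positive characteristic, and with a description of the integral ring in the presence of torsion.

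\subsection{Examples}
Irreducible hypersurfaces, although balanced, may violate either condition of Theorem \ref{thm:field}.

\begin{example}
Let $V$ be a smooth conic, and $\k=\F_2$. Then $H^2(X;\Z)=\Z/2$ is generated by $h$, so condition (1) fails. Theorem \ref{theo:ring} still applies, and exhibits $H^*(M;\F_2)$ as the double of $A=\F_2[x]/(x^2)$.

Now let $V$ be a smooth cubic surface, and $\k=\F_3$. Condition (1) holds. The manifold $M$ is a circle bundle over $V$ whose Euler class vanishes mod $3$, so $\dim H^2=7$. As $\dim B=6$, we get $\dim A^2=1$. For $a\ne0$, the form $\theta(a,-,-)$ is the restriction of a nondegenerate form to a hyperplane in $H^2(V;\F_3)=\F_3^7$, and so has rank at least $5$. The other two terms of \eqref{eq:coboundary} have rank at most $1$ each. Hence condition (2) fails.
\end{example}

In the other direction, a nonzero twist may be removable.

\begin{example}
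\label{ex:char3}
Let $V_1$ be a smooth plane cubic, let $V_2=\{f_2=0\}$ and $V_3=\{f_3=0\}$ be its tangent lines at two distinct flexes $p_2$ and $p_3$, and let $V=V_1\cup V_2\cup V_3$. By Theorem \ref{thm:restrictions}, $V$ is not balanced. We show that \eqref{eq:doubling} nevertheless holds over $\F_3$.

Here $A=H^*(X;\F_3)$, and $A^1$ has basis $t=(1,0,0)$, $a=(0,1,-1)$. The space $B=H^1(V;\F_3)$ has dimension $3$. We have $\theta(a,-,-)=0$, while $\theta(t,-,-)=q_1$ has rank $2$. The radical of $q_1$ is spanned by a class $\gamma$ that is Poincar\'e dual in $M$ to the torus around the node $V_2\cap V_3$. The class $t$ vanishes on this torus, so $\gamma(ta)=0$.

On the other hand, $ta\ne0$. Indeed, $a$ is the mod $3$ winding number of $f_2/f_3$. On $V_1$, this function has divisor $3p_2-3p_3$, and it is not a cube, since $p_2-p_3$ is not principal. So its winding number along some loop in $V_1\setminus\{p_2,p_3\}$ is nonzero mod $3$. The class $ta$ is nonzero on the torus swept out by the meridians of $V_1$ along this loop.

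Thus $ta$ is a nonzero functional on the symplectic plane $B/\langle\gamma\rangle$. Consequently, there is $y\in A^2$ with $q_1(u,v)=u(y)\,v(ta)-v(y)\,u(ta)$. Since $a^2=0$, the map $\phi u=-u(y)\,a$ satisfies \eqref{eq:coboundary} and \eqref{eq:quadratic}, and Theorem \ref{thm:field} applies.
\end{example}

\subsection{Integer coefficients}
Now take coefficients in $\Z$, with no assumption on torsion. For $x\in H^p(X)$ and $u\in H^q(V)$, let $x^\sharp$ and $u^\sharp$ be their images under
\begin{align*}
H^p(X)&\to H^{p+1}(\CP^\ell,X)\cong H_{2\ell-1-p}(V),\\
H^q(V)&\to H^{q+1}(\CP^\ell,V)\cong H_{2\ell-1-q}(X).
\end{align*}

\begin{proposition}
\label{prop:torsion}
For $k\le2\ell-2$, the maps $\iota^*$ and $\kappa^*$ induce an isomorphism
\[
\big(H^k(X)\oplus H^k(V)\big)/H^k(\CP^\ell)\cong H^k(M).
\]
For $p\ge1$ and $q\ge\ell-1$, the Poincar\'e dual $z$ of $\iota^*x\cdot\kappa^*u$ satisfies
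\[
\iota_*z=\pm\,x\cap u^\sharp,\qquad\kappa_*z=\pm\,u\cap x^\sharp,
\]
with signs depending only on the degrees. These equations determine $z$, except when $\ell$ is even, $(p,q)=(1,\ell-1)$, and $h^{\ell/2}\ne0$ in $H^\ell(X)$. In that case, they determine $z$ modulo a finite cyclic group.
\end{proposition}

\begin{proof}
The map $H^{k+1}(\CP^\ell)\to H^{k+1}(V)$ is injective for $k\le2\ell-2$, so the first assertion follows from the Mayer--Vietoris sequence of $\CP^\ell=E\cup N$. The equations follow from the projection formula, since $x^\sharp=\pm\kappa_*(\iota^*x\cap[M])$ and $u^\sharp=\pm\iota_*(\kappa^*u\cap[M])$.

The class $z$ has degree $n=2\ell-1-p-q\le\ell-1$. By the Mayer--Vietoris sequence in homology, the kernel of $(\iota_*,\kappa_*)$ on $H_n(M)$ is a quotient of the cokernel of $H_{n+1}(V)\to H_{n+1}(\CP^\ell)$. By duality, this cokernel is the image of $H^{p+q}(\CP^\ell)$ in $H^{p+q}(X)$. That image is zero unless $p+q=\ell$ is even, in which case it is generated by the torsion class $h^{\ell/2}$.
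\end{proof}

Products of two classes from $X$, or of two classes from $V$, are computed in $X$ or $V$, and classes of degree at most $\ell-2$ on $V$ come from $\CP^\ell$. So the proposition determines the ring $H^*(M;\Z)$ outside the exceptional case. That case does not arise if $\ell$ is odd, if $V$ is irreducible (so that $H^1(X;\Z)=0$), or if $\gcd(d_1,\dots,d_r)=1$ (so that $h=0$ on $X$).

\end{document}
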